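# The multivariate Stein characterization by one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijoule, Reinert and Swan proved that each of their multivariate Stein identities, the divergence form and the gradient form, characterizes a positive $C^1$ density on a connected open set. We prove both statements at once, under the same hypotheses, using one explicit test function and one reflection. The proof uses neither integration by parts nor the fundamental lemma of the calculus of variations. We also solve the equations in their existence theorem for Stein kernels by one formula, valid in every dimension. A counterexample shows that the remaining assertion of that theorem, membership of the kernel in the Stein class, is false in general.

## 1. The theorem

We use the definitions and numbering of [1].

A probability density $p$ on $\mathbb R^d$ satisfies *Assumption A* if it is positive and $C^1$ on an open set $\Omega$ that fills its support up to a Lebesgue null set. In particular $\int_\Omega p=1$.

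The *Stein class* $\mathcal F_1(p)$ consists of the functions $\phi$ that are $C^1$ on $\Omega$ and for which $\nabla(p\phi)$ is integrable with integral zero. For $f\in\mathcal F_1(p)$, the class $\mathrm{dom}(p,f)$ consists of the functions $g$ that are $C^1$ on $\Omega$ and satisfy $fg\in\mathcal F_1(p)$ and $f\nabla g\in L^1(p)$. A vector field belongs to either class when all its components do. The Stein operators are
$$
\mathcal T_{\nabla,p}\,g=\frac{\nabla(pg)}{p},\qquad 
\mathcal T_{\mathrm{div},p}\,\mathbf g=\frac{\operatorname{div}(p\mathbf g)}{p}.
$$

The main theorem of the framework of [1] is the following.

**Theorem 1 (Stein characterizations, [1, Theorem 3.5]).** *Let $p$ and $q$ satisfy Assumption A with the same connected open set $\Omega$. Let $f\in\mathcal F_1(p)$ be positive on $\Omega$. The following are equivalent.*

*(a) $p$ and $q$ define the same law.*

*(b) $\mathbb E_q\big[f\,\mathcal T_{\mathrm{div},p}\,\mathbf g+\langle\mathbf g,\nabla f\rangle\big]=0$ for every $\mathbb R^d$-valued $\mathbf g\in\mathrm{dom}(p,f)$.*

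*(c) $\mathbb E_q\big[f\,\mathcal T_{\nabla,p}\,g+g\nabla f\big]=0$ for every real-valued $g\in\mathrm{dom}(p,f)$.*

In [1] the expectations of the two summands are written on opposite sides of the equation. This is the same identity whenever both expectations are finite. Both summands are bounded for our test function, so the proof covers either way of writing the theorem.

## 2. Previous proofs and what is new

**The characterization.** The univariate density method goes back to Stein [8]. The multivariate operator with $f=1$ is the Langevin Stein operator of Gorham and Mackey [9]. The two shortest proofs I know that (b) or (c) implies (a) are as follows.

- The proof in [1] applies the divergence theorem to an arbitrary compactly supported smooth field. This gives $p\nabla(fq/p)=q\nabla f$ in the weak sense. The fundamental lemma of the calculus of variations makes the equation pointwise, and it reduces to $\nabla(q/p)=0$. The argument is then repeated for (c).
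- One can instead subtract the Stein identity for $q$, itself obtained by integration by parts. This gives the score-difference formula of Ley and Swan [3], stated in several dimensions by Liu, Lee and Jordan [4, §2.2]. Applying the fundamental lemma to that formula gives $\nabla\log p=\nabla\log q$.

Later work extends the setting. The revised paper [2] uses functions that are absolutely continuous on lines. Barp, Simon-Gabriel, Girolami and Mackey [5] use Schwartz distributions to separate $p$ from measures that need not have a density.

**What is new for Theorem 1.** We choose a test function whose image under the Stein operator is $1/p$ times an odd function. Its expectation is then visibly nonzero on any ball where $q/p$ is strictly monotone in one coordinate.

Both analytic steps of the earlier proofs disappear: no derivative is moved across an integral, and no weak equation has to be converted to a pointwise one. Oddness also shows that the test function is admissible, and the same function settles (b) and (c). Apart from the rules of differentiation, the proof uses only the mean value theorem and the reflection invariance of Lebesgue measure.

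The ingredients are classical. Division by the density occurs in the solution of the univariate Stein equation. The pairing of points is the symmetrization behind Chebyshev's association inequality. I have not found this proof of Theorem 1 in the literature.

**Stein kernels.** The paper [1] also contains an existence theorem for Stein kernels, Theorem 6.5. Its proof imports the essential vector field from Artstein, Ball, Barthe and Naor [6, Theorem 4]. Section 4 replaces that import with one antiderivative and solves both equations of the theorem under weaker hypotheses. We do not prove that the kernel lies in the Stein class, because Section 5 shows that this is false in general. Those two sections are independent of the proof of Theorem 1.

## 3. Proof of Theorem 1

On $\Omega$ put
$$
A_i g=f\,\frac{\partial_i(pg)}{p}+g\,\partial_i f=\frac{\partial_i(pfg)}{p}.
$$
The integrand in (b) is $\sum_i A_i g_i$, and the integrand in (c) is $(A_1g,\dots,A_dg)$. By the definition of $\mathrm{dom}(p,f)$ we have $\mathbb E_p[A_ig]=\int\partial_i(pfg)=0$. So (a) implies (b) and (c).

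Suppose (a) fails. Since $p$ and $q$ both have mass one on $\Omega$, the $C^1$ function $r=q/p$ is not constant. As $\Omega$ is connected, some $\partial_i r$ is nonzero at some point $a$. It therefore has one strict sign on a closed ball $\bar B(a,\varepsilon)\subset\Omega$. Take
$$
g=\frac{u}{pf},\qquad u(x)=\big(\varepsilon^2-|x-a|^2\big)_+^2, \tag{1}
$$
with $g=0$ outside the ball. Then $g$ is $C^1$ with compact support in $\Omega$. Moreover
$$
\nabla(pfg)(a+z)=-4z\,(\varepsilon^2-|z|^2)_+
$$
is odd in $z$, so it has integral zero. Hence $g\in\mathrm{dom}(p,f)$.

Pair each $z$ with its mirror image $z^*=z-2z_ie_i$:
$$
\mathbb E_q[A_ig]=\int r\,\partial_iu
=-4\int_{|z|<\varepsilon,\ z_i>0}\big[r(a+z)-r(a+z^*)\big]\,z_i\,(\varepsilon^2-|z|^2)\,dz .
$$
By the mean value theorem the bracket has the strict sign of $\partial_i r$. The other two factors in the integrand are positive. Hence $\mathbb E_q[A_ig]\ne0$, so $g$ violates (c) and $ge_i$ violates (b). ∎

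## 4. The kernel equations from one antiderivative

Theorem 6.5 of [1] concerns densities satisfying
$$
p\in C^2(\mathbb R^d),\qquad p>0,\qquad \int\frac{|\nabla p|^2}{p}<\infty,\qquad \int\|\nabla^2p\|<\infty. \tag{H}
$$
By permuting coordinates, it suffices to treat the direction $e_1$. Write $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$, and let $h(t)=\int p(t,y)\,dy$ be the first marginal. The theorem presupposes that $h$ has a finite mean $\nu$, so that its Stein kernel
$$
\tau(t)=\frac1{h(t)}\int_t^\infty(s-\nu)h(s)\,ds=\frac1{h(t)}\int_{-\infty}^t(\nu-s)h(s)\,ds
$$
is defined. The two expressions show that $\tau>0$.

The theorem asserts that there is a vector field $v$ with
$$
v_1=1,\qquad \mathcal T_{\mathrm{div},p}\,v=\frac{h'(t)}{h(t)},\qquad 
\mathcal T_{\mathrm{div},p}\big(\tau(t)\,v\big)=\nu-t. \tag{2}
$$
Through the definition of a Stein kernel [1, Definition 3.8], it also asserts that the components of $\tau v$ lie in $\mathcal F_1(p)$. For $d=1$, the equations (2) hold with $v=1$. From now on let $d\ge2$.

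**Theorem 2.** *Let $p$ be a positive $C^1$ density on $\mathbb R^d$ whose marginal $h$ is $C^1$ and has a finite mean. Put*
$$
K(x)=\int_0^{x_2}\frac{p(x_1,s,x_3,\dots,x_d)}{h(x_1)}\,ds,\qquad 
v=\Big(1,\,-\frac{\partial_1K}{\partial_2K},\,0,\dots,0\Big). \tag{3}
$$
*Then $v$ is continuous and satisfies (2) at every point. All the partial derivatives occurring in (2) exist and are continuous. If $p$ and $h$ are $C^2$, then $v$ and $\tau v$ are $C^1$.*

*Proof.* The function $K$ is $C^1$ and $\partial_2K=p/h>0$. Differentiation under the integral over a bounded interval gives $\partial_2\partial_1K=\partial_1(p/h)=\partial_1\partial_2K$. For any $C^1$ function $b$ of $x_1$ we therefore have
$$
\operatorname{div}(p\,b\,v)=\partial_1(bh\,\partial_2K)-\partial_2(bh\,\partial_1K)=(bh)'\,\frac ph .
$$
The choices $b=1$ and $b=\tau$ give (2). If $p$ and $h$ are $C^2$, so is $K$, and the last claim follows. ∎

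**The hypotheses (H) imply that $h$ is $C^1$.** By (H) and the Cauchy–Schwarz inequality, $p$, $\partial_1p$ and $\partial_1^2p$ are integrable. For almost every $y$ they are therefore integrable in $t$, and so
$$
\partial_1^kp(t,y)=\int_{-\infty}^t\partial_1^{k+1}p(s,y)\,ds\qquad(k=0,1,\ t\in\mathbb R).
$$
Put $h_k(t)=\int\partial_1^kp(t,y)\,dy$. Fubini's theorem gives $h(t)=\int_{-\infty}^th_1$ and $h_1(t)=\int_{-\infty}^th_2$ for every $t$. Thus $h_1$ is continuous and $h$ is $C^1$. Theorem 2 therefore applies to every density covered by [1, Theorem 6.5].

**Origin and scope of the formula.** The function $K$ is a stream function in the classical sense. For $d=2$, with the integral based at infinity, (3) is the formula of [1, Proposition 6.3], whose inspiration is credited there to Ball, Barthe and Naor [7]. For higher dimensions, [1, Remark 6.6] gives longer formulas with correction terms built from further marginals.

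The simplification is to base the integral at a finite point and freeze $x_3,\dots,x_d$. No corrections are then needed, and $K$ involves no improper integral beyond the one defining $h$.

The field $p\tau v$ need not decay at infinity. It does give the Stein identity
$$
\mathbb E_p\langle\tau v,\nabla g\rangle=\mathbb E_p[(x_1-\nu)g]\qquad\text{for all }g\in C_c^1(\mathbb R^d),
$$
as one sees by summing $\int\partial_j(p\tau v_jg)=0$ over $j$ and using (2).

## 5. The kernel need not lie in the Stein class

Membership in $\mathcal F_1(p)$ requires $C^1$ regularity and an integrable gradient. Each requirement can fail for every field of the prescribed form. We first show that (3) is $C^1$ whenever any solution is.

**Proposition 3.** *Assume (H) and that $h$ has a finite mean. There is a $C^1$ field $w$ with $w_1=\tau(t)$ and $\mathcal T_{\mathrm{div},p}\,w=\nu-t$ if and only if $h$ is $C^2$.*

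*Proof.* Theorem 2 gives sufficiency. Conversely, given $w$, put $v=w/\tau$. This field is $C^1$ and $v_1=1$. We have
$$
\tau'+\tau\,\mathcal T_{\mathrm{div},p}\,v=\nu-t=\tau'+\tau\,h'/h,
$$
so $\operatorname{div}(pv)=p\,h'/h$. Multiply by a nonzero, nonnegative $\psi\in C_c^\infty(\mathbb R^{d-1})$ and integrate in $y$:
$$
\frac{h'(t)}{h(t)}\int p\,\psi\,dy=\int\psi\,\partial_1p\,dy-\sum_{j\ge2}\int p\,v_j\,\partial_j\psi\,dy .
$$
Every integral here is $C^1$ in $t$, and the one on the left is positive. So $h'/h$ is $C^1$, and $h$ is $C^2$. ∎

**Example 4 (regularity fails).** On $\mathbb R^2$ let
$$
p(t,y)=c\,e^{-V(t,y)},\qquad V(t,y)=y^2+t^2e^{y^2}.
$$
This density is real analytic and has all moments, since $p\le c\,e^{-t^2-y^2}$. With $s=te^{y^2/2}$,
$$
V_t=2se^{y^2/2},\qquad V_y=2y(1+s^2),
$$
$$
V_{tt}=2e^{y^2},\qquad V_{ty}=4sy\,e^{y^2/2},\qquad V_{yy}=2+(2+4y^2)s^2 .
$$
Hence $|\nabla V|^2+\|\nabla^2V\|$ is at most $e^{y^2}$ times a polynomial in $(s,y)$. This bound is integrable against
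$$
p\,dt\,dy=c\,e^{-s^2-3y^2/2}\,ds\,dy,
$$
so (H) holds. The marginal $h$ is even, so $h'(0)=0$. By Fatou's lemma,
$$
\liminf_{t\to0}\frac{h(0)-h(t)}{t^2}
=\liminf_{t\to0}\,c\int e^{-y^2}\,\frac{1-\exp(-t^2e^{y^2})}{t^2}\,dy
\ \ge\ c\int_{\mathbb R}1\,dy=\infty .
$$
Thus $h$ is not $C^2$. By Proposition 3, no kernel of the form asserted in [1, Theorem 6.5] is $C^1$.

**Example 5 (integrability fails).** Let $p(t,y)=c\,(2+t^2)^{-3/2}e^{-y^2}$. The first and second derivatives of $\log p$ are $O(1+|y|)$, so (H) holds. The marginal $h$ is smooth with mean zero, and $\tau(t)=2+t^2$. The first component of the kernel is prescribed to be $\tau$, but
$$
\partial_y(p\tau)=-2c\,y\,e^{-y^2}(2+t^2)^{-1/2}
$$
is not integrable on $\mathbb R^2$. So this component is not in $\mathcal F_1(p)$.

Theorem 6.5 of [1] is therefore true as a statement about the equations (2), which (3) solves, and false if membership in the Stein class is included. Theorem 1 is unaffected by these examples.
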